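\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\op}{\operatorname}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title{Stably free modules from diagonal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mohan Kumar's theorem that, for each prime $p$, some smooth affine variety of dimension $p+1$ over $k(T)$ carries a non-free stably free module of rank $p$. The variety is the complement of a diagonal hypersurface in affine space, and the unimodular row is the row of coordinates. Non-freeness comes from the Whitney formula and Fermat's little theorem. The argument works for any field $k$ and any rank $\geq 2$, and it also yields stably trivial symplectic torsors.
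\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A stably free module can fail to be free even when its rank is very close to the dimension of the ring. The basic result of this kind is proved in \cite{MK}:

\begin{theorem}[Mohan Kumar]
\label{thm:mk}
If $p$ is a prime and $k$ an algebraically closed field, then some smooth affine $k(T)$-algebra of dimension $p+1$ has a unimodular row of length $p+1$ whose kernel, a stably free module of rank $p$, is not free.
\end{theorem}

This note gives a short proof, in which both the algebra and the row are written down. The rank need not be prime, and the field is arbitrary.

\begin{theorem}
\label{thm:main}
Let $k$ be a field and $n\geq 3$. Choose a prime $\ell$ dividing $n-1$ and a power $q\geq n$ of $\ell$, and set
\[
F=x_1^q+Tx_2^q+\cdots+T^{n-1}x_n^q .
\]
Let $A$ be one of the rings $k(T)[x_1,\dots,x_n][1/F]$ and $k[T,x_1,\dots,x_n][1/F]$. Then the row $(x_1,\dots,x_n)$ is unimodular over $A$, and its kernel is a stably free module of rank $n-1$ which is not free.
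\end{theorem}

The first ring is smooth of dimension $n$ over $k(T)$, so Theorem~\ref{thm:mk} is the case $n=p+1$. The second is smooth of dimension $n+1$ over $k$. The smallest example is the row $(x,y,z)$ after inverting $x^4+Ty^4+T^2z^4$.

The proof runs as follows. An invertible matrix with first row $(x_1,\dots,x_n)$ glues the trivial bundles on $\mathbb{A}^n$ and on $\PP^n\setminus\{F=0\}$ to a bundle $E$ on their union. This bundle has a section vanishing only at the origin. Since $F$ has no non-trivial zero over extensions of $k(T)$ of degree prime to $\ell$, its total Chern class is $1+h^n$ modulo $\ell$, where $h$ is the hyperplane class. But the total Chern class is also a product of factors $(1-ah)^{\pm1}$, and Fermat's little theorem shows that $1+h^n$ is not such a product.

The closest earlier work is \cite{MK} itself. Hypersurfaces without points of degree prime to $p$, cones over them, and gluing to obtain a bundle whose top Chern class is a rational point are all ideas of Mohan Kumar. His proof constructs a recursive sequence of forms, proves them irreducible, and shows that a certain point is a complete intersection on a certain open set. It ends with a calculation of Chow groups and Chern classes that requires $n=p+1$; cf.\ the recent account in \cite[\S\S1--2]{Mandal}, which compares these Chow groups with $\op{K}_0$ by Riemann--Roch without denominators. Wendt \cite{Wendt} keeps this geometry and studies the row by $\mathbb{A}^1$-obstruction theory.

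We make two changes. First, the glued bundle lives on a non-affine variety, one of whose charts is all of $\mathbb{A}^n$. The complete intersection is then the origin, and a single diagonal form replaces the recursion. Second, the final calculation becomes a congruence between two power sums. This congruence is an elementary version of the classical action of Steenrod powers on Chern classes \cite{BS}, which Raynaud \cite{Raynaud} applied to universal stably free modules. No cohomology operations are needed to prove it.

Over an algebraically closed field in which $(d-1)!$ is invertible, stably free modules of rank $d-1$ on smooth affine $d$-folds are free \cite{FRS}. Theorem~\ref{thm:main} shows that this fails in rank $d-2$ for every $d\geq4$. I know this in the literature only when $d-2$ is prime; cf.\ \cite[Introduction]{BFL}. We also obtain the following, which for $n-1$ an odd prime and $k$ algebraically closed of characteristic $\neq2$ gives \cite[Theorem 1.2]{Wendt}.

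\begin{theorem}
\label{thm:sp}
If $n\geq4$ is even, each of the two rings in Theorem~\ref{thm:main} carries a non-trivial $\op{Sp}_{n-2}$-torsor whose extension to $\op{Sp}_n$ is trivial.
\end{theorem}

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:chern} and~\ref{sec:free}, and Theorem~\ref{thm:sp} in Section~\ref{sec:sp}. The argument also applies to Mohan Kumar's original modules, cf.\ Section~\ref{sec:comparison}. It does not give the criterion for arbitrary coverings stated in \cite[Theorem 4.6]{Wendt}. In Section~\ref{sec:coverings}, which is not used elsewhere, we show that this criterion is false as stated.

\section{Recollection on Chern classes and unimodular rows}

Throughout, $K$ is a field, $\PP^n=\PP^n_K$, and a subvariety is an integral closed subscheme.

\subsection{Chow groups and Chern classes}

We use the following textbook facts, cf.\ \cite[Chapters 1--3, \S8.4 and Proposition 14.1]{Fulton}.

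\begin{enumerate}[(C1)]
\item $\CH^*(\PP^n)=\mathbb{Z}[h]/(h^{n+1})$. A subvariety $S$ of codimension $i$ has class $\deg(S)h^i$, and the degree of a closed point is that of its residue field over $K$. If $\dim S>0$ and $H$ is a hyperplane not containing $S$, then $\deg S$ is an integral linear combination of the degrees of the components of $S\cap H$.
\item For $X\subseteq\PP^n$ open, $\CH^i(X)$ is the quotient of $\CH^i(\PP^n)$ by the classes of the codimension $i$ subvarieties disjoint from $X$.
\item The total Chern class commutes with restriction to open subsets and is multiplicative in exact sequences, and $c(\OO(-a))=1-ah$.
\item If a rank $n$ bundle $E$ on a smooth $n$-dimensional variety has a section with finite zero scheme, then $c_n(E)$ is the class of that scheme.
\end{enumerate}

A vector bundle $E$ on an open subset $X\subseteq\PP^n$ extends to a coherent sheaf on $\PP^n$ \cite[Exercise II.5.15]{Hartshorne}. By Hilbert's syzygy theorem, this sheaf has a finite resolution by direct sums of line bundles $\OO(-a)$. Restricting to $X$ and applying (C3), we get integers $m_a$, almost all zero, with
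\begin{equation}
\label{eq:product}
c(E)=\prod_{a\in\mathbb{Z}}(1-ah)^{m_a}\quad\text{in }\CH^*(X).
\end{equation}

\subsection{Unimodular rows}
\label{sec:rows}

A row $v\in A^n$ over a commutative ring is \emph{unimodular} if the map $A^n\to A$, $w\mapsto\sum v_iw_i$, is onto. The kernel $P$ then satisfies $P\oplus A\cong A^n$. If $P$ is free, then $v$ is \emph{completable}, i.e., it is the first row of an invertible matrix. Indeed, take a preimage of $1$ followed by a basis of $P$ as the columns of a matrix $N$. Then $N$ is invertible and $vN=e_1$, so $v$ is the first row of $N^{-1}$.

\section{Chern classes modulo a prime}
\label{sec:chern}

\subsection{Geometric setup}

Fix a prime $\ell$. Let $x_0,\dots,x_n$ be coordinates on $\PP^n$ and put $o=[1:0:\cdots:0]$. Write $\Pi$ for the set of closed points of $\PP^n$ whose degree is prime to $\ell$.

\begin{lemma}
\label{lem:degree}
A subvariety $S\subseteq\PP^n$ of positive dimension and of degree prime to $\ell$ contains a point of $\Pi\setminus\{o\}$.
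\end{lemma}

\begin{proof}
The hyperplanes $x_0=0$ and $x_0+x_i=0$, $1\leq i\leq n$, avoid $o$ and have no common point. So one of them, say $H$, does not contain $S$. By (C1), some component of $S\cap H$ has degree prime to $\ell$. If this component is a point, we are done. Otherwise, apply induction on the dimension.
\end{proof}

\subsection{Vanishing of the top Chern class}

\begin{proposition}
\label{prop:chern}
Assume that $\ell<n$ and $\ell\nmid n$. Let $V\subseteq X\subseteq\PP^n$ be open subsets with $\Pi\subseteq X$ and $\Pi\setminus\{o\}\subseteq V$, and let $E$ be a vector bundle on $X$ which is trivial on $V$. Then $c_n(E)=0$ in $\CH^n(X)/\ell$, whereas the class $h^n$ of a rational point is non-zero in this group.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:degree}, every positive-dimensional subvariety disjoint from $V$ has degree divisible by $\ell$. By assumption, so does every closed point outside $X$. Hence (C2) shows that
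\[
\CH^*(X)/\ell=\FF_\ell[h]/(h^{n+1})
\]
and that $\CH^i(X)/\ell\to\CH^i(V)/\ell$ is injective for $i<n$. As $E$ is trivial on $V$, we get $c(E)=1+eh^n$ modulo $\ell$ for some $e\in\FF_\ell$. By \eqref{eq:product},
\[
\prod_a(1-ah)^{m_a}\equiv 1+eh^n \pmod{h^{n+1}}
\]
in $\FF_\ell[[h]]$. Applying $f\mapsto -hf'/f$ to both sides gives
\[
\sum_{j\geq1}s_jh^j\equiv -ne\,h^n\pmod{h^{n+1}},\qquad\text{where } s_j=\sum_a m_aa^j\in\FF_\ell .
\]
Thus $s_j=0$ for $1\leq j<n$, and $s_n=-ne$. Since $1\leq n-\ell+1<n$, Fermat's little theorem gives $s_n=s_{n-\ell+1}=0$. As $\ell\nmid n$, we conclude that $e=0$.
\end{proof}

\section{Stably free modules: examples in every rank}
\label{sec:free}

\subsection{The row of coordinates}

\begin{theorem}
\label{thm:row}
Let $\ell$ be a prime with $\ell<n$ and $\ell\nmid n$. Let $F\in K[x_1,\dots,x_n]$ be a non-constant form without non-trivial zeros over finite extensions of $K$ of degree prime to $\ell$. Then $(x_1,\dots,x_n)$ is not completable over $K[x_1,\dots,x_n][1/F]$.
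\end{theorem}

\begin{proof}
In $\PP^n$, put $U=\{x_0\neq0\}=\mathbb{A}^n$, $V=\{F\neq0\}$ and $X=U\cup V$. The assumption on $F$ gives $\Pi\setminus\{o\}\subseteq V$. Since $o\in U$, we also have $\Pi\subseteq X$. Setting $x_0=1$ identifies $U\cap V$ with $\op{Spec}K[x_1,\dots,x_n][1/F]$.

Suppose that $M$ is an invertible matrix on $U\cap V$ with first row $(x_1,\dots,x_n)$. Glue $\OO_V^n$ to $\OO_U^n$ by $w\mapsto wM$ to obtain a bundle $E$ on $X$. The sections $e_1$ on $V$ and $(x_1,\dots,x_n)$ on $U$ glue to a section of $E$ whose zero scheme is the reduced point $o$. So $c_n(E)=h^n$ by (C4). As $E$ is trivial on $V$, this contradicts Proposition~\ref{prop:chern}.
\end{proof}

\subsection{Diagonal forms}

It remains to check the hypothesis for our form, by a standard valuation argument.

\begin{lemma}
\label{lem:form}
If $q\geq n$ is a power of $\ell$, then $\sum_{i=1}^nT^{i-1}x_i^q$ has no non-trivial zero over a finite extension $L/k(T)$ of degree prime to $\ell$.
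\end{lemma}

\begin{proof}
The integral closure of $k[T]$ in $L$ is finite over $k[T]$. Hence $[L:k(T)]=\sum e_\nu f_\nu$, where $\nu$ runs over the normalized valuations of $L$ above $T=0$, $e_\nu=\nu(T)$, and $f_\nu$ is the residue degree. Choose $\nu$ with $e_\nu$ prime to $\ell$. For $a_i\in L^\times$ we have $\nu(T^{i-1}a_i^q)\equiv(i-1)e_\nu\pmod q$, and these residues are distinct for $1\leq i\leq n$. So the non-zero terms of $\sum T^{i-1}a_i^q$ have distinct valuations, and the sum vanishes only if all $a_i$ do.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:mk}]
The row is unimodular because the unit $F$ lies in the ideal $(x_1,\dots,x_n)$. From $\ell\mid n-1$ we get $\ell<n$ and $\ell\nmid n$. By Lemma~\ref{lem:form} and Theorem~\ref{thm:row}, the row is not completable over $k(T)[x_1,\dots,x_n][1/F]$. It is therefore not completable over the subring $k[T,x_1,\dots,x_n][1/F]$ either. By Section~\ref{sec:rows}, its kernel is not free over either ring. For Theorem~\ref{thm:mk}, take $n=p+1$, $\ell=p$ and $q=p^2$.
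\end{proof}

\subsection{Comparison with Mohan Kumar's construction}
\label{sec:comparison}

Given the geometric part of \cite{MK}, recalled in \cite[\S\S3.1, 3.4]{Wendt}, Proposition~\ref{prop:chern} also shows that the original modules are not free. There $n=p+1$, and for $m=n-1,n$ one has forms $F_m$ in $m+1$ variables with $\CH^m(\PP^m\setminus\{F_m=0\})\cong\mathbb{Z}/p$. By (C2), all closed points of $\{F_m=0\}\subset\PP^m$ have degree divisible by $p$. The variety $X=\PP^n\setminus\{F_n=0\}$ is covered by $Y=X\setminus\{F_{n-1}=0\}$ and a second open set $Z$. The row on $Y\cap Z$ consists of $n$ generators of the ideal, in $Y$, of a rational point $y\notin Z$.

Take $\ell=p$, and let $o$ be the vertex of the cone $\{F_{n-1}=0\}\subset\PP^n$. Projection from $o$ shows that all other closed points of the cone have degree divisible by $p$. So $\Pi\subseteq X$ and $\Pi\setminus\{o\}\subseteq Y$. As in the proof of Theorem~\ref{thm:row}, a completion of the row would give a bundle on $X$, trivial on $Y$, with top Chern class $[y]$. Proposition~\ref{prop:chern} excludes this.

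\section{Stably trivial torsors for symplectic groups}
\label{sec:sp}

We pass to symplectic torsors by the usual linear algebra for rows of even length, cf.\ \cite[\S6.1]{Wendt}. Recall that $\op{Sp}_{2m}$-torsors over $A$ correspond to projective modules of rank $2m$ with a non-degenerate alternating form.

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
Let $P$ be the kernel of $v=(x_1,\dots,x_n)$, and let $\omega$ be the standard symplectic form on $A^n$. As $v$ is unimodular, there is $w\in A^n$ with $\omega(v,w)=1$. Then $H=Av\oplus Aw$ is a hyperbolic plane and $A^n=Q\perp H$, where $Q=H^\perp$. So $Q$ defines an $\op{Sp}_{n-2}$-torsor whose extension to $\op{Sp}_n$ is trivial.

The linear form $\omega(v,-)$ differs from the one defined by the row $v$ by an automorphism of $A^n$. Hence $P\cong v^\perp=Q\oplus Av$. By Theorem~\ref{thm:main}, $Q$ is not free, and so the torsor is non-trivial.
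\end{proof}

\section{Arbitrary coverings: a counterexample}
\label{sec:coverings}

Let $p$ be an odd prime. In \cite[Theorem 4.6]{Wendt}, $X$ may be any smooth $(p+1)$-dimensional variety over $k(T)$, covered by open sets $Y,Z$ with affine intersection. The assertion is that a class in $\CH^{p+1}(X)/p!$ which vanishes on $Y$ and $Z$, but not modulo $p$, yields a unimodular row of length $p+1$ on $Y\cap Z$ with non-free kernel. We show that this fails without further assumptions on $X$.

Take $K=\mathbb{C}(T)$, $F=\sum_{i=1}^{p+1}T^{i-1}x_i^{p^2}$ and $B=\PP^p\setminus\{F=0\}$. The closed points of $\{F=0\}$ have degree divisible by $p$, by Lemma~\ref{lem:form}. The point given by $x_1^p+Tx_{p+1}^p=x_2=\cdots=x_p=0$ lies on this hypersurface and has degree $p$. So $\CH^p(B)\cong\mathbb{Z}/p$, generated by $h^p$. Cover $X=\PP^1\times B$ by the two standard copies $Y,Z$ of $\mathbb{A}^1\times B$, with $Y=\op{Spec}\OO(B)[t]$. Then $\CH^{p+1}(X)\cong\mathbb{Z}/p$ and $\CH^{p+1}(Y)=\CH^{p+1}(Z)=0$, so the hypotheses of the criterion hold.

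\begin{proposition}
Every unimodular row of length $p+1$ on $W=Y\cap Z=\mathbb{G}_m\times B$ is completable.
\end{proposition}

\begin{proof}
We use four known results. All cohomology is Nisnevich cohomology.
\begin{enumerate}[(a)]
\item As $W$ is smooth affine, the orbits of the elementary group on unimodular rows of length $p+1\geq3$ are in bijection with $[W,\mathbb{A}^{p+1}\setminus\{0\}]_{\mathbb{A}^1}$ \cite[\S2]{Fasel}. The space $\mathbb{A}^{p+1}\setminus\{0\}$ is $\mathbb{A}^1$-$(p-1)$-connected, and its $p$-th homotopy sheaf is $\mathbf{K}^{\op{MW}}_{p+1}$ \cite[Chapter 6]{Morel}.
\item For a strictly $\mathbb{A}^1$-invariant sheaf $\mathbf{A}$, restriction to $t=1$ and the residue along $t=0$ give $\op{H}^i(W,\mathbf{A})\cong\op{H}^i(B,\mathbf{A})\oplus\op{H}^i(B,\mathbf{A}_{-1})$. This is the localization sequence for $W\subset Y$, cf.\ \cite[Chapter 5]{Morel}.
\item As $B$ is smooth affine of dimension $p$ over a field of cohomological dimension $1$, we have $\op{H}^p(B,\mathbf{I}^{p+1})=0$ \cite[Proposition 5.2]{AF}. So $\op{H}^p(B,\mathbf{K}^{\op{MW}}_p)\to\CH^p(B)$ is injective.
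\item For the same reason, and since $\op{char}K=0$, unimodular rows of length $p+1$ on $B$ are completable \cite{Suslin}.
\end{enumerate}

By (b), $\op{H}^i(W,\mathbf{A})=0$ for $i>p$. By (a) and the Postnikov tower, the elementary orbit of a row $v$ is therefore determined by the pullback $v^*\xi\in\op{H}^p(W,\mathbf{K}^{\op{MW}}_{p+1})$ of the fundamental class $\xi$. By (d), it suffices to consider rows with $v|_{t=1}=e_1$. For these, (b) and (c) show that the orbit is determined by the image $\rho(v)\in\CH^p(B)$ of the residue of $v^*\xi$. Normalize $\xi$ so that its boundary is the class of the origin of $\mathbb{A}^{p+1}$. If $v$ extends to $Y$ with finite zero scheme, necessarily supported on $\{0\}\times B$, then $\rho(v)$ is the class of that scheme, by naturality of the boundary map.

It remains to realize every value of $\rho$ by a completable row with $v|_{t=1}=e_1$. For $1\leq a\leq p$, embed $L=\OO(-a)$ in $\OO_B^{p+1}$ by $(x_1^a,\dots,x_{p+1}^a)$. As $B$ is affine, $\OO_B^{p+1}=L\oplus Q$ for some $Q$. The matrix $g=t\cdot\op{id}_L\oplus\op{id}_Q$ is invertible on $W$ and is the identity at $t=1$. Its first row $v_a=e_1g$ extends to $Y$. It vanishes exactly where $t=0$ and $e_1\in L$, i.e., on the subscheme $t=x_2^a=\cdots=x_{p+1}^a=0$. Hence $\rho(v_a)=a^ph^p=ah^p$, and these classes exhaust $\CH^p(B)$.
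\end{proof}

The argument in \cite{Wendt} concerns the non-vanishing of a lifting class in a cohomology group. That class is an invariant of the module only up to the action of maps into the loop space of the preceding Postnikov section, and the example shows that this action cannot be neglected in general.

\begin{thebibliography}{99}

\bibitem{AF} A.~Asok and J.~Fasel, \emph{A cohomological classification of vector bundles on smooth affine threefolds}, Duke Math. J. \textbf{163} (2014), 2561--2601.

\bibitem{BFL} S.~Banerjee, J.~Fasel and S.~Lerbet, \emph{Suslin's cancellation conjecture on smooth real affine varieties with few real points}, arXiv:2608.17890.

\bibitem{BS} A.~Borel and J.-P.~Serre, \emph{Groupes de Lie et puissances r\'eduites de Steenrod}, Amer. J. Math. \textbf{75} (1953), 409--448.

\bibitem{Fasel} J.~Fasel, \emph{Some remarks on orbit sets of unimodular rows}, Comment. Math. Helv. \textbf{86} (2011), 13--39.

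\bibitem{FRS} J.~Fasel, R.~A.~Rao and R.~G.~Swan, \emph{On stably free modules over affine algebras}, Publ. Math. IH\'ES \textbf{116} (2012), 223--243.

\bibitem{Fulton} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{Hartshorne} R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Math. 52, Springer, 1977.

\bibitem{Mandal} S.~Mandal, \emph{Nontrivial vector bundles with trivial Chern classes}, arXiv:2601.01761.

\bibitem{MK} N.~Mohan Kumar, \emph{Stably free modules}, Amer. J. Math. \textbf{107} (1985), 1439--1444.

\bibitem{Morel} F.~Morel, \emph{$\mathbb{A}^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.

\bibitem{Raynaud} M.~Raynaud, \emph{Modules projectifs universels}, Invent. Math. \textbf{6} (1968), 1--26.

\bibitem{Suslin} A.~A.~Suslin, \emph{Cancellation over affine varieties}, J. Soviet Math. \textbf{27} (1984), 2974--2980.

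\bibitem{Wendt} M.~Wendt, \emph{Variations in $\mathbb{A}^1$ on a theme of Mohan Kumar}, arXiv:1704.00141. Statements and numbering refer to the version dated September 2018.

\end{thebibliography}

\end{document}
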